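\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\vol}{vol}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\title{Operators with cuspidal image and arithmeticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Lindenstrauss and Venkatesh proved Weyl's law for cusp forms on congruence
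quotients by constructing operators with cuspidal image. We prove a converse,
for every non-arithmetic hyperbolic manifold of finite volume with cusps.
Modulo compact operators, a Fourier integral operator with cuspidal image comes
from the finitely many hidden symmetries of the manifold, and such operators
never account for the full Weyl law. For surfaces, we show that they account
for it exactly when the lattice is arithmetic and has the same number of cusps
as its congruence closure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\H$ be hyperbolic space of dimension $n\ge 2$, let $G$ be its full group of
isometries, and let $X=\Gamma\backslash\H$ for a nonuniform lattice
$\Gamma\subset G$. Write $N(T)$ for the number of cusp forms on $X$ with
Laplace eigenvalue at most $T$. We say that Weyl's law holds if
$N(T)\sim c(X)T^{n/2}$, where $c(X)=c_n\vol(X)$ is the constant which governs
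compact manifolds.

Selberg established this for congruence subgroups of the modular group.
Lindenstrauss and Venkatesh \cite{LV} found a proof which makes the role of
arithmetic visible, and which applies to all split adjoint groups. On the
modular surface, the operator
\begin{equation}\label{aleph}
\aleph=T_p-2\cos\bigl(\log p\,\sqrt{\Delta-1/4}\bigr)
\end{equation}
kills the Eisenstein series and the constants, so that its image is cuspidal.
Suitable polynomials in $\aleph$ are close to the identity on most of the
spectrum, and this yields the lower bound in Weyl's law. The idea has since led
to a power saving in the remainder \cite{FL} and to the isolation of individual
cuspidal representations \cite{BLZZ}.

The work of Phillips and Sarnak \cite{PS} suggests that, conversely, Weyl's law
should force $\Gamma$ to be arithmetic; see \cite{Sarnak}. The evidence comes
from deformation theory. Wolpert \cite{Wolpert} and Luo \cite{Luo} showed,
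under hypotheses on multiplicities, that many cusp forms disappear under
generic deformations, and Hillairet and Judge \cite{HJ} showed that a generic
hyperbolic triangle with a cusp has no positive Neumann eigenvalue. Such
arguments give no information about a prescribed lattice. In dimension
$n\geq3$ they are ruled out by Mostow--Prasad rigidity.

In this paper we prove a converse to the construction of \cite{LV} which holds
for each individual lattice. Hecke operators and wave operators are Fourier
integral operators, and we allow all operators of this kind. They may move
singularities by arbitrary smooth canonical transformations, and they need not
commute with the Laplacian.

By a \emph{Fourier operator} on $\H$ we mean a finite sum of classical Fourier
integral operators of order $0$ with compactly supported kernels, each
associated with the graph of a homogeneous canonical transformation between
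open cones in $T^*\H\setminus0$. Put $Sf=\sum_{\gamma\in\Gamma}f\circ\gamma$,
and let $\cF(X)$ be the space of operators
$$A=S\circ B^*:L^2(\H)\longrightarrow L^2(X),\qquad
B\text{ a Fourier operator}.$$
For instance, any polynomial in $\aleph$, composed with $S$ and a cutoff
function, is of this form. Let $1_T$ be the spectral projection of $\Delta$ on
$[0,T]$. If $A$ has cuspidal image and $\|A\|\le1$, then
$\|1_TA\|_{\HS}^2\le N(T)$. Accordingly we define
\begin{equation}\label{delta}
\delta(\Gamma)=\sup_A\ \liminf_{T\to\infty}
\frac{\|1_TA\|^2_{\HS}}{c(X)T^{n/2}}
\ \le\ \liminf_{T\to\infty}\frac{N(T)}{c(X)T^{n/2}},
\end{equation}
the supremum being over all $A\in\cF(X)$ of norm at most $1$ with cuspidal
image. This is the proportion of Weyl's law which such operators account for.

Let $C\subset G$ be the commensurator of $\Gamma$. If $\Gamma$ is not
arithmetic then $[C:\Gamma]<\infty$, by a theorem of Margulis
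\cite[Ch.~IX]{Margulis}. In that case let $W\subset\C[\Gamma\backslash C]$ be
the span of all vectors which are fixed by the stabilizer in $C$ of some cusp.
It contains the constants. A function $f$ on $X$ is the same thing as a
$C$-equivariant function $z\mapsto(f(gz))_{g}$ with values in
$\C[\Gamma\backslash C]$, and projecting the values onto $W$ defines an
orthogonal projection $\Pi$ of $L^2(X)$.

\begin{thm}\label{thm1}
Let $\Gamma$ be a non-arithmetic nonuniform lattice, in any dimension $n\ge2$.
The kernel of $\Pi$ is cuspidal. Conversely, if $A\in\cF(X)$ has cuspidal
image, then $\Pi A$ is compact. Consequently
$$\delta(\Gamma)=1-\frac{\dim W}{[C:\Gamma]}<1 .$$
If $\Gamma=C$, every element of $\cF(X)$ with cuspidal image is compact.
\end{thm}

Thus $\delta(\Gamma)=1$ implies that $\Gamma$ is arithmetic. For surfaces we
can also decide which arithmetic groups occur. After conjugation such a group
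lies in $\PGL_2(\Q)$. Its congruence closure $\Gamma^c$ is the smallest lattice
which contains $\Gamma$ and some principal congruence subgroup of $\PSL_2(\Z)$.

\begin{thm}\label{thm2}
Let $\Gamma$ be a nonuniform lattice in $\PGL_2(\R)$. Then $\delta(\Gamma)=1$
if and only if $\Gamma$ is arithmetic and has the same number of cusps as
$\Gamma^c$.
\end{thm}

The proof gives the exact value of $\delta(\Gamma)$ for every surface; see
\eqref{formula}.

Our method is to test the operator on closed horospheres. These are
parametrized by discrete $\Gamma$-orbits in the light cone. If $A$ has cuspidal
image, each singularity which $A^*$ produces from a closed horosphere must be
cancelled by a singularity coming from another point of the same horosphere. So
some smooth map of the cone has to carry a positive proportion of one orbit
into another. The inner products between the vectors of an orbit form a
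discrete set, and from this we deduce that the map is linear, and then that it
lies in the commensurator up to a scalar. The rest is an algebraic question
about the Hecke algebra. For arithmetic surfaces it is answered by the
congruence subgroup property of $\SL_2(\Z[1/p])$.

Several ingredients have precedents. The cusp forms in $\ker\Pi$, which arise
from representations with no vector fixed at a cusp, are classical; see Venkov
\cite{Venkov}. What is new in Theorem \ref{thm1} is that Fourier integral
operators detect no others. The idea of posing a spectral problem in the
category of Fourier integral operators is due to Zelditch \cite{Zelditch}, who
applied it to isospectrality. Lemma \ref{csp} is a form of the principle of
Thompson, Serre \cite{Thompson} and Berger \cite{Berger} that Hecke operators
see only the congruence closure, and its proof uses the standard techniques of
the congruence subgroup problem.

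These results fall short of the full converse to Weyl's law. We do not prove
that Weyl's law fails for any lattice. That would follow from equality in
\eqref{delta}, which we expect but cannot prove. Nor do we compute
$\delta(\Gamma)$ for arithmetic lattices with $n\ge3$, although Propositions
\ref{rigid} and \ref{main} apply to them.

\section{The modular group and the Hecke triangle groups}

We first describe the mechanism when $n=2$. This section is not used in the
proofs.

Horocycles correspond to nonzero vectors of $\R^2$ up to sign, and the geodesic
flow acts on them by dilation. The closed horocycles of the modular surface
correspond to the dilates of the set $\mathcal P$ of primitive integral
vectors. Let $g_0,\dots,g_p$ be the usual matrices of determinant $p$ which
define $T_p$. For each $u\in\mathcal P$, exactly one of the vectors $g_iu$ lies
in $p\mathcal P$ and the other $p$ lie in $\mathcal P$. Hence $T_p$ carries a
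closed horocycle to two closed horocycles, at distances $\pm\log p$ from it.
The wave operator in \eqref{aleph} does the same, and the two effects cancel.

There is a second and cheaper cancellation. The reflection $z\mapsto-\bar z$
preserves each closed horocycle, so odd functions are cuspidal. This persists
for the Hecke triangle group $G_q$, generated by $z\mapsto-1/z$ and
$z\mapsto z+2\cos(\pi/q)$. For $q\ne3,4,6$ this group is non-arithmetic and is
a maximal Fuchsian group \cite{Singerman,Takeuchi}. Its commensurator is
therefore the reflection group which contains it with index two, and Theorem
\ref{thm1} gives:

\begin{cor}
Let $q=5$ or $q\ge7$. Modulo compact operators, every element of
$\cF(G_q\backslash\H)$ with cuspidal image takes values in the odd functions.
In particular $\delta(G_q)=1/2$, whereas $\delta(G_3)=1$.
\end{cor}

So the construction of even cusp forms in \cite[\S2]{LV} has no counterpart for
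these groups, even if $T_p$ and the wave operator are replaced by arbitrary
Fourier operators.

\section{Horospheres, Hecke operators and Fourier operators}

\subsection{The light cone}
Put $d=n-1$. Equip $\R^{n+1}$ with a form $\ip{\cdot}{\cdot}$ of signature
$(1,n)$. Then $\H$ is the future sheet of $\ip zz=1$. Let $\Xi$ be the cone of
nonzero future null vectors. A vector $v\in\Xi$ defines the horosphere
$\ip vz=1$. On the complement of any one ray we may use coordinates
$$v=t\,\iota(x),\qquad t>0,\quad x\in\R^d,\qquad
\ip{\iota(x)}{\iota(y)}=|x-y|^2,$$
where $\iota(x)=(1,\sqrt2\,x,|x|^2)$ in a suitable basis.

A \emph{cusp vector} is a vector of $\Xi$ whose ray is a cusp of $\Gamma$, and
a \emph{cusp orbit} is the $\Gamma$-orbit of one. Dilates of cusp orbits are
cusp orbits. A function in $L^2(X)$ is cuspidal when it is orthogonal to all
the incomplete Eisenstein series
\begin{equation}\label{eis}
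E_{\cO,F}(z)=\sum_{v\in\cO}F(\log\ip vz),\qquad
\cO\text{ a cusp orbit},\quad F\in C_c^\infty(\R).
\end{equation}

A cusp orbit $\cO$ is closed and discrete. Since small horoballs at a cusp are
disjoint from their translates, there is $c>0$ such that
\begin{equation}\label{sep}
\ip v{v'}\ge c\qquad\text{for distinct }v,v'\in\cO .
\end{equation}
We need three further facts.

\begin{enumerate}
\item[(F1)] For given $k\geq2$ and $L$, the $k$-tuples of distinct elements of
$\cO$ with all inner products at most $L$ form finitely many $\Gamma$-orbits.
\item[(F2)] For each ball $U\subset\R^d$, the number of $t\iota(x)\in\cO$ with
$x\in U$ and $t\le R$ is $\asymp R^d$ as $R\to\infty$.
\item[(F3)] Fix a $\Gamma$-orbit of pairs of distinct elements of $\cO$, a
number $\epsilon>0$, and a compact null set $Z\subset\R^d\times S^{d-1}$. The
number of pairs $(t\iota(x),t'\iota(x'))$ in the orbit for which
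$t,t'\in[\epsilon R,R]$ and $\bigl(x,\frac{x'-x}{|x'-x|}\bigr)$ is within
$o(1)$ of $Z$ is $o(R^d)$.
\end{enumerate}

For (F1), fix the first vector $v_1$. Its stabilizer acts cocompactly on
$\{v:c\le\ip{v_1}v\le L\}$, so we may take $v_2$ in a finite set. The other
vectors are then bounded, because $v_1+v_2$ is timelike.

The upper bound in (F2) follows from \eqref{sep}, which shows that the points
$x$ are $\sqrt c/R$-separated. For the rest, define $n_x,a_R\in G$ by
$n_x\iota(y)=\iota(y+x)$ and $a_R\iota(y)=R\,\iota(y/R)$. It is a standard
consequence of mixing (see \cite{HM,KM}) that, for $\beta\in C_c(\R^d)$ and
$\Psi\in C_c(\Gamma\backslash G)$,
$$\int\beta(x)\Psi(n_xa_R)\,dx\longrightarrow\overline\Psi\int\beta(x)\,dx
\qquad(R\to\infty),$$
where $\overline\Psi$ is the mean of $\Psi$ over the component of the identity.
Taking for $\Psi$ a minorant of $\sum_{v\in\cO}\psi(g^{-1}v)$, with
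$0\le\psi\in C_c(\Xi)$, gives the lower bound in (F2). For (F3) take
$\Psi(g)=\sum\psi(g^{-1}v,g^{-1}v')$, summed over the orbit of pairs, with
$0\le\psi\in C_c(\Xi\times\Xi)$. This has compact support since the stabilizer
of a pair in $G$ is compact. The invariant measure on the $G$-orbit of a pair
is invariant under $O(d)$. Hence the counting measures of the points
$\bigl(x,\frac{x'-x}{|x'-x|}\bigr)$, divided by $R^d$, have all their weak
limits bounded by a multiple of Lebesgue measure. This gives (F3).

\subsection{Hecke operators}
Let $M$ be the space of finitely supported functions on $\Gamma\backslash C$,
with its $\ell^2$ inner product and the action of $C$ by right translation. Let
$m_0$ be the characteristic function of the trivial coset. For $m\in M$ and a
$\Gamma$-invariant function $f$ on $\H$, put
$$m\cdot f=\sum_{g\in\Gamma\backslash C}m(g)\,g^*f,\qquad g^*f=f\circ g .$$
An element $e\in\End_C(M)$ acts on $L^2(X)$ as the Hecke operator
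$ef=(em_0)\cdot f$, and
\begin{equation}\label{hecke}
m\cdot(ef)=(em)\cdot f .
\end{equation}
Orthogonal projections of $M$ act as orthogonal projections of $L^2(X)$. Hecke
operators commute with $\Delta$, and $e\,\cF(X)\subset\cF(X)$.

\begin{lemma}\label{density}
If $e\in\End_C(M)$ is an orthogonal projection and $\phi\in C_c(X)$, then
$$\|1_T\,e\,\phi\|_{\HS}^2=\Bigl(c_n\|em_0\|^2\int_X|\phi|^2+o(1)\Bigr)T^{n/2}.$$
\end{lemma}

\begin{proof}
Let $k_t$ be the heat kernel of $\H$. The trace of
$\bar\phi\,e\exp(-t\Delta)\phi$ is
$\int_X|\phi(z)|^2\sum_{g\in C}(em_0)(\Gamma g)\,k_t(z,gz)\,dz$. The terms with
$g\ne1$ contribute $o(t^{-n/2})$ as $t\to0$, since their fixed point sets have
measure zero. The coefficient of the term $g=1$ is $\|em_0\|^2$. Now apply
Karamata's theorem.
\end{proof}

For a cusp orbit $\cO$, a cusp vector $u$ and $s\in\C$, define linear forms on
$M$ by
$$\ell_{\cO,u}(m)=\sum_g m(g)\,1_\cO(gu),\qquad
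\ell^s_{\cO,u}(m)=\sum_{t>0}t^s\,\ell_{\cO,tu}(m).$$
Both sums are finite. Let $N_s\subset M$ be the common kernel of all the
$\ell^s_{\cO,u}$. It is a $C$-submodule. It is also stable under $\End_C(M)$.
Indeed, for fixed $u$, each nonzero form $\ell^s_{\cO,u}$ is supported on one
double coset of $\Gamma$ and the stabilizer in $C$ of the ray of $u$. Together
they span all forms which transform under this stabilizer by one particular
character, and $\End_C(M)$ preserves that space.

Directly from \eqref{eis},
\begin{equation}\label{eispair}
(m\cdot E_{\cO,F})(z)=\sum_u\ell_{\cO,u}(m)\,F(\log\ip uz).
\end{equation}
So an orthogonal projection $e\in\End_C(M)$ whose image lies in every $N_s$
kills all the $E_{\cO,F}$, and has cuspidal image in $L^2(X)$.

\subsection{Fourier operators}
We use the standard calculus of \cite[Ch.~25]{Hormander}. If $B_i$ is a term of
a Fourier operator, we denote by $\kappa_i$ the canonical transformation for
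which a singularity of $f$ at $\kappa_i(r)$ gives one of $B_if$ at $r$. As
usual, the essential support of $B_i$ is a closed cone contained in the domain
of $\kappa_i$.

For $(z,\xi)\in T^*\H\setminus0$, let $\vv(z,\xi)$ be the unique $v\in\Xi$ such
that $\ip vz=1$ and $\xi=\tau\ip v{dz}$ with $\tau>0$. The map $\vv$ is a
submersion. Its fibre $\Lambda_v$ is one half of the conormal bundle of a
horosphere.

\begin{lemma}\label{same}
If two homogeneous canonical transformations satisfy
$\vv\circ\kappa=\vv\circ\kappa'$ on an open cone, they coincide there.
\end{lemma}

\begin{proof}
The canonical one-form is $\tau\ip v{dz}=-\tau\ip z{dv}$, and both maps
preserve it. So at each point they give the same $v$, and the same restriction
of $\ip{\tau z}{\cdot}$ to $T_v\Xi=v^\perp$. This determines
$\tau=\ip{\tau z}v$, and it determines $z$ modulo $\R v$. The condition
$\ip zz=1$ then determines $z$.
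\end{proof}

\begin{lemma}\label{compact}
A Fourier operator which is microlocally of order $-1$ near each point $r$ of a
dense subset of $T^*\H\setminus0$ is compact.
\end{lemma}

This needs an argument, because smooth canonical transformations can coincide
on complicated sets. We postpone it to the Appendix.

\section{Maps of the light cone which respect an orbit}

Let $\Omega\subset\Xi$ be an open cone and $\Phi:\Omega\to\Xi$ a map. We call
$\Phi$ \emph{sparse} on $\Omega$ if, for all cusp orbits $\cO,\cO'$,
$$\#\{v\in\cO\cap\Omega:\ |v|\le R,\ \Phi(v)\in\cO'\}=o(R^d),$$
where $|\cdot|$ is any norm on $\R^{n+1}$. By (F2), this says that $\Phi$ sends
only a density zero subset of $\cO\cap\Omega$ into $\cO'$.

\begin{prop}\label{rigid}
Let $\Phi:\Omega\to\Xi$ be a smooth local diffeomorphism which is homogeneous
of degree one. There is a nonempty open subcone on which either $\Phi$ is
sparse, or $\Phi=\lambda g$ with $\lambda>0$ and $g\in C$.
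\end{prop}

\begin{proof}
Shrink $\Omega$ to the cone over a ball $U\subset\R^d$, so that $\Phi$ is
smooth and injective over a neighbourhood of $\overline U$. Put
$\varphi=\Phi\circ\iota$ and
$$D(x,h)=\ip{\varphi(x)}{\varphi(x+h)}\sim\sum_{k\ge2}D_k(x,h),$$
where $D_k$ is the Taylor term of degree $k$ in $h$. The expansion starts in
degree two because $\varphi$ takes null values. The form $D_2(x,\cdot)$ is
positive definite because $\Phi$ is a local diffeomorphism.

\medskip
\emph{Step 1: two cases.}
Suppose first that on some smaller ball, and for some constant $\mu$, the
function $D(x,h)-\mu|h|^2$ vanishes to infinite order at $h=0$. Then
$$\ip{\partial^a\varphi(x)}{\partial^b\varphi(x)}
=\mu\,\ip{\partial^a\iota(x)}{\partial^b\iota(x)}$$
for all multi-indices $a,b$. The vectors $\partial^a\iota(x)$ span $\R^{n+1}$.
So there is a unique linear similitude $L_x$ with
$L_x\partial^a\iota(x)=\partial^a\varphi(x)$ for all $a$. Differentiating these
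identities shows that $L_x$ does not depend on $x$. Hence $\Phi=\lambda g$ with
$g\in G$ and $\lambda=\sqrt\mu$. We replace $U$ by the smaller ball and call
this the \emph{linear case}.

Otherwise we shrink $U$ as follows. If $D_2=\mu_0|h|^2$ on some ball, let
$k\ge3$ be minimal such that $D_k$ is not identically zero there, and pass to a
closed ball on which $D_k(x,\cdot)\ne0$ for every $x$. If there is no such
ball, we arrange either that $D_2(x,\cdot)$ is never a multiple of $|h|^2$, or
that $D_2=a(x)|h|^2$ with $da$ nowhere zero. In each situation, for every
$\mu>0$ there is $k\geq 2$ such that, uniformly for $x\in\overline U$,
\begin{equation}\label{taylor}
D(x,h)-\mu|h|^2=P(x,h)+O(|h|^{k+1}),
\end{equation}
where $P$ is a homogeneous polynomial of degree $k$ in $h$ whose zero set $Z$
in $\overline U\times S^{d-1}$ is null. We call this the \emph{nonlinear case}.

Assume now that $\Phi$ is not sparse on the cone over $U$. We shall show that
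we are in the linear case, with $g\in C$.

\medskip
\emph{Step 2: many congruent bases.}
There are cusp orbits $\cO,\cO'$, a number $\eta>0$ and a sequence $R\to\infty$
for which at least $\eta R^d$ vectors $t\iota(x)\in\cO$, with $x\in U$ and
$t\le R$, are mapped into $\cO'$. By (F2), after decreasing $\eta$, we may also
require $t\ge\epsilon R$ for some fixed $\epsilon>0$. Call these vectors
marked.

Cover $U$ by a grid of cubes of side $K/R$, where $K$ is a large constant. By
\eqref{sep} each cube carries $O(K^d)$ marked vectors. Hence $\gg(R/K)^d$ cubes
carry $\gg K^d$ marked vectors each, with implied constants independent of $K$.
If vectors $t\iota(x)$ lie in a proper linear subspace, the points $x$ lie on a
sphere or on a hyperplane. By \eqref{sep} again, a sphere or hyperplane
accounts for only $O(K^{d-1})$ marked vectors of one cube. So, if $K$ is large
enough, each of these cubes carries a basis $(v_0,\dots,v_n)$ of $\R^{n+1}$
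consisting of marked vectors. Fix such a $K$.

For two vectors of such a basis,
$$\ip v{v'}=tt'|x'-x|^2\ll1,\qquad
\ip{\Phi v}{\Phi v'}=tt'D(x,x'-x)\ll1 .$$
Apply (F1) to $\cO$ and to $\cO'$, and pass to a subsequence of $R$. We obtain
fixed tuples $(e_i)$ and $(f_i)$ such that $\gg R^d$ of the bases satisfy
\begin{equation}\label{bases}
v_i=\gamma e_i,\qquad\Phi(v_i)=\gamma'f_i\qquad(0\le i\le n)
\end{equation}
for some $\gamma,\gamma'\in\Gamma$ depending on the basis.

\medskip
\emph{Step 3: the nonlinear case.}
Put $\mu=\ip{f_0}{f_1}/\ip{e_0}{e_1}$, and write $v_0=t\iota(x)$ and
$v_1=t'\iota(x+h)$. By \eqref{bases} we have the exact equality
$D(x,h)=\mu|h|^2$. Since $0<|h|\ll1/R$, \eqref{taylor} gives
$P(x,h/|h|)\ll1/R$. So $(x,h/|h|)$ is within $o(1)$ of $Z$ for $\gg R^d$ pairs
in the orbit of $(e_0,e_1)$. This contradicts (F3).

\medskip
\emph{Step 4: the linear case.}
By \eqref{bases}, the element $\gamma'^{-1}g\gamma$ sends the basis
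$(\lambda e_i)$ to $(f_i)$. It is therefore the same for all our bases. It
follows that all the elements $\gamma$ lie in a single right coset of
$\Lambda=\Gamma\cap g^{-1}\Gamma g$. They are distinct and have norm $O(R)$.
Thus $\Lambda$ has $\gg R^d$ elements of norm $O(R)$, for arbitrarily large
$R$.

The norm ball of radius $R$ in $G$ has volume $\asymp R^d$. The number of
elements of $\Lambda$ in it is at most a constant times the integral, over a
norm ball of radius $O(R)$, of a fixed matrix coefficient of
$L^2(\Lambda\backslash G)$. (Use the characteristic function of a small
neighbourhood of the identity.) If $\Lambda$ had infinite covolume, this
coefficient would tend to zero at infinity by the Howe--Moore theorem
\cite{HM}, and the number would be $o(R^d)$. So $\Lambda$ is a lattice, which
means that $g\in C$.
\end{proof}

\section{The symbol of an operator with cuspidal image}

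In this section $\Gamma$ is still an arbitrary nonuniform lattice.

\begin{prop}\label{main}
Let $e\in\End_C(M)$ be an orthogonal projection such that $eN_s=0$ for all $s$
outside a discrete set. If $A\in\cF(X)$ has cuspidal image, then $eA$ is
compact.
\end{prop}

\begin{proof}
Write $A=SB^*$ and $B=\sum_iB_i$. Then $A^*f=Bf$, where $f\in L^2(X)$ is
regarded as a function on $\H$. So $B$ kills every $E_{\cO,F}$.

Let $\theta(y)$ be the distribution $(y+i0)^{-1}$ on $\R$, multiplied by a
cutoff equal to $1$ near $0$. Put $\theta_v(z)=\theta(\log\ip vz)$. This is a
classical Lagrangian distribution on $\Lambda_v$ whose principal symbol
vanishes nowhere. Letting $F$ tend to $\theta$, we find
\begin{equation}\label{kill}
B\Theta_\cO=0,\qquad\text{where }\Theta_\cO=\sum_{v\in\cO}\theta_v,
\end{equation}
for every cusp orbit $\cO$. The sum is locally finite. Put
$w_i=\vv\circ\kappa_i$. Then $B_i\Theta_\cO$ is smooth at $r$ unless
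$w_i(r)\in\cO$.

\medskip
\emph{Step 1: general position.}
Every nonempty open cone in $T^*\H\setminus0$ contains a nonempty open cone $O$
with the following properties. For each $i$, either $O$ misses the essential
support of $B_i$, in which case we discard $i$, or $\kappa_i$ is defined on
$O$. For each ordered pair $(i,j)$ of remaining indices, one of the following
holds on $O$.
\begin{enumerate}
\item[(a)] $\ker dw_i\ne\ker dw_j$ at every point.
\item[(b)] $w_j=\Phi\circ w_i$, where $d\Phi_v(v)\ne\Phi(v)$ for all
$v\in w_i(O)$.
\item[(c)] $w_j=\Phi\circ w_i$, where $\Phi$ is homogeneous of degree one and
sparse on a cone containing $w_i(O)$.
\item[(d)] $w_j=\lambda g\,w_i$ with $\lambda>0$ and $g\in C$.
\end{enumerate}
Each alternative survives shrinking, so we may treat one pair at a time. If (a)
holds at some point, it holds nearby. If not, the two submersions have locally
the same fibres, and $w_j=\Phi\circ w_i$ for a local diffeomorphism $\Phi$. If
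(b) holds at some point, it holds nearby. If not, $\Phi$ satisfies Euler's
equation and is locally the restriction of a homogeneous map. Proposition
\ref{rigid} then gives (c) or (d).

Condition (d) is an equivalence relation. Fix a class $I$, and let $w=w_i$ for
one chosen $i\in I$. For $j\in I$ with $w_j=\lambda gw$, write $B_j=B_j'g^*$.
The canonical transformation of $B'_j$, followed by $\vv$, is $\lambda w$. By
Lemma \ref{same} it depends only on $\lambda$. Collecting terms, we have
microlocally on $O$, for $\Gamma$-invariant $f$,
\begin{equation}\label{block}
\sum_{j\in I}B_jf=\sum_\lambda\ \sum_{g\in\Gamma\backslash C}B_{\lambda,g}\,g^*f .
\end{equation}
The sum is finite, and the operators $B_{\lambda,g}$ with a given $\lambda$
have the same canonical transformation.

Shrinking $O$ once more, choose an operator $B_0$ of order $0$, associated with
$\kappa_i$ and elliptic on $O$. For $r\in O$, the distributions
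$B_{\lambda,g}\theta_{\lambda w(r)}$ and $B_0\theta_{w(r)}$ are Lagrangian, of
the same order, on the fibre of $w$ through $r$. Let $b_{\lambda,g}(r)$ be the
ratio of their principal symbols at $r$. It is continuous in $r$. It equals the
principal symbol of $B_{\lambda,g}$ up to a nonzero factor which does not
depend on $g$. We regard $b_\lambda(r)=(b_{\lambda,g}(r))_g$ as an element of
$M$.

\medskip
\emph{Step 2: the cancellation.}
We claim that for every $r\in O$, every cusp orbit $\cO$ and every cusp vector
$u$,
\begin{equation}\label{cancel}
\sum_{\lambda,g}b_{\lambda,g}(r)\,1_\cO(\lambda gu)=0 .
\end{equation}
Fix $\cO$ and $u$. By continuity it suffices to find one point $r$ satisfying
\eqref{cancel} in each nonempty open cone $O'\subset O$. Let $\Gamma_0$ be the
intersection of $\Gamma$ with the finitely many groups $g^{-1}\Gamma g$ arising
in \eqref{block}. It is a lattice, and the numbers $1_\cO(\lambda gu)$ are
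unchanged if $u$ is replaced by $u'\in\Gamma_0u$.

We now choose $u'$, a number $t>0$, and $r\in O'$ with $w(r)=tu'$, so that
$w_j(r)\notin t\cO$ for every $j\notin I$. There are three kinds of pairs
$(i,j)$ to consider.

By (F2) for $\Gamma_0$, there are $\gg R^d$ vectors $u'\in\Gamma_0u$ of norm at
most $R$ whose rays meet the open set $w(O')$. Choose one such that
$\Phi(u')\notin\cO$ for all maps $\Phi$ of type (c).

For $\Phi$ of type (b), the curve $t\mapsto\Phi(tu')/t$ has nonzero derivative,
and so meets $\cO$ for only countably many $t$. Choose $t$ outside these
countable sets, with $tu'\in w(O')$.

For $j$ of type (a), the restriction of $w_j$ to the fibre
$w^{-1}(tu')\cap O'$ has nowhere vanishing differential. It therefore takes
values in the countable set $t\cO$ only on a null subset of the fibre. Choose
$r$ in the fibre outside these null sets.

With these choices, $B_j\Theta_{t\cO}$ is smooth at $r$ for all $j\notin I$. By
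\eqref{kill} and \eqref{block}, so is
$$\sum_{\lambda,g}1_\cO(\lambda gu')\,B_{\lambda,g}\,\theta_{\lambda tu'} .$$
Its principal symbol vanishes at $r$, and this is \eqref{cancel}.

\medskip
\emph{Step 3: conclusion.}
Replace $u$ by $tu$ in \eqref{cancel}, multiply by $t^s$ and sum over $t$. The
result is
$$\sum_\lambda\lambda^{-s}\,b_\lambda(r)\in N_s\qquad(s\in\C).$$
So $\sum_\lambda\lambda^{-s}eb_\lambda(r)=0$ for $s$ outside a discrete set,
and hence $eb_\lambda(r)=0$ for each $\lambda$.

By \eqref{hecke}, replacing $f$ by $ef$ in \eqref{block} gives an expression of
the same form, with $eb_\lambda$ in place of $b_\lambda$. All its principal
symbols vanish on $O$. This holds for each class $I$. Hence, for
$\phi\in C_c^\infty(\H)$, the Fourier operator $BeS\phi$ is microlocally of
order $-1$ on $O$. The union of the cones $O$ is dense, so $BeS\phi$ is compact
by Lemma \ref{compact}. Finally, if $S\phi=1$ on a sufficiently large compact
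subset of $X$, then $A^*ef=BeS(\phi f)$ for all $f\in L^2(X)$. Thus $A^*e$ is
compact.
\end{proof}

\begin{cor}\label{upper}
For $e$ as in Proposition \ref{main}, we have $\delta(\Gamma)\le1-\|em_0\|^2$.
\end{cor}

\begin{proof}
Let $A\in\cF(X)$ have cuspidal image and norm at most $1$. Choose
$\phi\in C_c(X)$ with $0\le\phi\le1$, $\phi A=A$ and $\phi eA=eA$. Then
$$\|1_TA\|_{\HS}\le\|1_T(1-e)\phi\|_{\HS}+\|1_T\phi\,eA\|_{\HS}.$$
Lemma \ref{density} evaluates the first term, and shows that
$\|1_T\phi\|_{\HS}\ll T^{n/4}$. Approximating $eA$ in norm by operators of
finite rank, we see that the second term is $o(T^{n/4})$.
\end{proof}

\section{The proof of the main theorems}

\subsection{Non-arithmetic lattices}
Here $C$ is a lattice and $M=\C[\Gamma\backslash C]$ is finite-dimensional. The
stabilizer $C_u$ of the ray of a cusp vector $u$ fixes $u$. So each
$\ell^s_{\cO,u}$ is a nonzero multiple of a single $\ell_{\cO,tu}$. The nonzero
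functions $g\mapsto1_\cO(gu)$ are exactly the characteristic functions of the
double cosets $\Gamma gC_u$. They span $W$ as $\cO$ and $u$ vary. Hence
$N_s=W^\perp$ for every $s$.

By \eqref{eispair}, the image of $1-\Pi$ is cuspidal. Proposition \ref{main}
and Corollary \ref{upper} apply with $e=\Pi$. Since $\Pi$ commutes with the
transitive action of $C$ on $\Gamma\backslash C$, its diagonal entries are
equal, and $\|\Pi m_0\|^2=\dim W/[C:\Gamma]$.

For the lower bound on $\delta(\Gamma)$, take $A=(1-\Pi)S\phi$. Here
$0\le\phi\le1$ is smooth, is compactly supported in the interior of a
fundamental domain, and equals $1$ on most of that domain. Then $\|A\|\le1$,
and Lemma \ref{density} shows that the bound of Corollary \ref{upper} is
approached. This proves Theorem \ref{thm1}. \qed

\subsection{Arithmetic surfaces}
Now let $n=2$ and let $\Gamma$ be arithmetic. After conjugation $\Gamma$ is
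commensurable with $\PSL_2(\Z)$, and $C=\PGL_2(\Q)$. Let $\widehat C$ be the
completion of $C$ for the topology defined by the subgroups of finite index in
$\Gamma$. Let $\cK\subset\widehat C$ be the congruence kernel, a compact normal
subgroup. Every vector of $M$ has an open stabilizer. So $\widehat C$ acts on
$M$ and preserves each $C$-submodule. We have an orthogonal decomposition
$$M=M^{\cK}\oplus M',$$
in which $M^\cK$ consists of the functions which are left invariant under
$\Gamma^c$.

\begin{lemma}\label{csp}
The $C$-module $M'$ is a finite direct sum of irreducible modules, and its
isotypic components are mutually orthogonal.
\end{lemma}

We prove this in \S\ref{sec:csp}, and first deduce Theorem \ref{thm2}.

Write $M'=M_0\oplus M_1$, where $M_0$ is the sum of the isotypic components
which lie in every $N_s$, and $M_1$ is the sum of the others. Let $e_c$, $e_0$
and $\Pi$ be the projections onto $M^\cK$, $M_0$ and $M_1$. We claim that
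\begin{equation}\label{formula}
\delta(\Gamma)=1-\|\Pi m_0\|^2 .
\end{equation}

As $N_s$ is stable under $\End_C(M)$, we have $\Pi N_s=N_s\cap M_1$, and this
is a sum of isotypic components. The functions $s\mapsto\ell^s_{\cO,u}(m)$ are
entire, so each component of $M_1$ lies in $N_s$ only for $s$ in a discrete
set. Thus Corollary \ref{upper} applies to $\Pi$, and gives the upper bound in
\eqref{formula}.

The lower bound is the construction of \cite[\S6]{LV}. Choose $N$ with
$\Gamma(N)\subset\Gamma^c$, and a prime $p\equiv1\pmod N$. Every Eisenstein
series of level $N$ with eigenvalue $1/4+r^2$ has $T_p$-eigenvalue
$p^{ir}+p^{-ir}$. So \eqref{aleph} defines a bounded self-adjoint operator on
$L^2(\Gamma(N)\backslash\H)$ with cuspidal image. In the local Weyl law, the
pair $(T_p,\,r\log p\bmod2\pi)$ is distributed according to the product of the
$p$-adic Plancherel measure and Lebesgue measure. (To compute the moments,
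repeat the proof of Lemma \ref{density} with a wave operator inserted.) The
limiting distribution of $\aleph$ therefore has no atom at $0$. Put
$$P_k=1-\bigl(1-\aleph^2/\|\aleph\|^2\bigr)^k .$$
Then $0\le P_k\le1$, the image of $P_k$ is cuspidal, and for each cutoff $\phi$
$$\lim_{k\to\infty}\limsup_{T\to\infty}\,T^{-1}\|1_T(1-P_k)\phi\|^2_{\HS}=0 .$$
Let $Q_k$ be the compression of $P_k$ to the $\Gamma^c$-invariant functions,
extended by zero on their orthogonal complement in $L^2(X)$. With $\phi$ as in
the previous subsection, consider
$$A=(e_0+Q_k)S\phi .$$
It lies in $\cF(X)$, because waves propagate with finite speed. It has norm at
most $1$, and its image is cuspidal by \eqref{eispair}. Let $k\to\infty$, and
apply Lemma \ref{density} to $e_0+e_c=1-\Pi$. This completes the proof of
\eqref{formula}.

Since $m_0$ generates $M$, formula \eqref{formula} shows that
$\delta(\Gamma)=1$ exactly when $\Pi=0$. This happens exactly when every
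$\ell_{\cO,u}$ vanishes on $M'$, that is, when every function
$g\mapsto1_\cO(gu)$ is left $\Gamma^c$-invariant. The last condition says that
each cusp orbit of $\Gamma$ is stable under $\Gamma^c$, or equivalently that
the two groups have the same number of cusps. Together with Theorem \ref{thm1},
this proves Theorem \ref{thm2}. \qed

\subsection{Proof of Lemma \ref{csp}}\label{sec:csp}
Let $\widehat{\SL}_2$ be the arithmetic completion of $\SL_2(\Q)$. It is an
extension of $\SL_2(\Af)$ by $\cK$, and $C$ acts on it by conjugation. We use
two classical theorems.
\begin{enumerate}
\item[(i)] Every subgroup of finite index in $\SL_2(\Z[1/p])$ is a congruence
subgroup \cite{Mennicke,Serre}.
\item[(ii)] A topological central extension of $\SL_2(\Af)$ by the circle which
splits over $\SL_2(\Q)$ is trivial \cite{Moore}. (This uses the fact that $\Q$
has a real place.)
\end{enumerate}
Let $\sigma$ be an irreducible continuous representation of $\cK$, and let
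$C_\sigma\subset C$ be the stabilizer of its class. It contains a subgroup of
finite index in $\Gamma$. We claim that \emph{if $C_\sigma$ is not a lattice,
then $\sigma$ is trivial.}

If $C_\sigma$ is not a lattice, it is not discrete. It is then unbounded in
$\PGL_2(\Q_p)$ for some $p$. Indeed, for almost all $p$ its closure contains
$\PSL_2(\Z_p)$, and every bounded group containing $\PSL_2(\Z_p)$ lies in
$\PGL_2(\Z_p)$. So if $C_\sigma$ were bounded at every $p$, it would lie in a
compact subgroup of $\PGL_2(\Af)$ and would be discrete.

The stabilizer of $\sigma$ in $\widehat{\SL}_2$ is the inverse image of an open
subgroup of $\SL_2(\Af)$. The intersection of this subgroup with $\SL_2(\Q_p)$
is open and is normalized by the unbounded group $C_\sigma$. It is therefore
not compact, and so it is all of $\SL_2(\Q_p)$. Thus $\sigma$ is fixed by
$H=\SL_2(\Q_p)\times K^p$ for some compact open subgroup $K^p$ away from $p$.
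Dividing the inverse image of $H$ by $\ker\sigma$, we obtain an extension
$$1\longrightarrow F\longrightarrow E\longrightarrow H\longrightarrow1,
\qquad F=\sigma(\cK)\text{ finite}.$$

The centralizer of $F$ in the inverse image of $\SL_2(\Q_p)$ has finite index,
so it is a central extension of $\SL_2(\Q_p)$. Let $J$ be its commutator
subgroup. Then $J$ is closed and normal in $E$, and maps onto $\SL_2(\Q_p)$.
The quotient $E/J$ is a profinite extension of $K^p$ by $F/(F\cap J)$. The
group $\SL_2(\Q)\cap H$ has dense image in $E/J$, and by (i) its profinite
completion is $K^p$. Hence $F\subset J$.

It follows that $F$ is abelian, so $\sigma$ is a character. It defines a
central extension of $\SL_2(\Q_p)$ by the circle, whose class we call
$[\sigma]$. If $[\sigma]$ is trivial then $F\cap J=1$, and $\sigma$ is trivial.
This reasoning applies to every character of $\cK$ fixed by $\SL_2(\Q_p)$.

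Now let $\gamma\in\SL_2(\Q)$. It acts on $\SL_2(\Q_p)$ by an inner
automorphism, so $[\sigma^\gamma\sigma^{-1}]$ is trivial. Therefore
$\sigma^\gamma=\sigma$. So $\sigma$ defines a central extension of
$\SL_2(\Af)$ which splits over $\SL_2(\Q)$. By (ii), $\sigma$ extends to a
continuous character of $\widehat{\SL}_2$. Since $\SL_2(\Q)$ is dense and
perfect, $\sigma$ is trivial. This proves the claim.

The vector $m_0$ generates $M$ and spans a finite-dimensional representation of
$\cK$. So the $\cK$-types of $M'$ fall into finitely many $C$-orbits. Let
$\sigma$ be one of these types, and let $M(\sigma)$ be its isotypic space. The
translate of $m_0$ by $g\in C$ has a nonzero component in $M(\sigma)$ only for
$g$ in finitely many cosets $g_0C_\sigma$. By the claim $C_\sigma$ is a
lattice, so each such coset has finite image in $\Gamma\backslash C$. Hence
$M(\sigma)$ is a finite-dimensional unitary representation of $C_\sigma$.

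Split $M(\sigma)$ orthogonally into irreducible representations of $C_\sigma$.
Each of these generates an irreducible $C$-module, because every nonzero
submodule of the generated module is $\cK$-stable and so meets $M(\sigma)$.
Letting $\sigma$ run over representatives of the orbits, we obtain finitely
many mutually orthogonal irreducible modules whose sum is $M'$. \qed

\appendix
\section{A criterion for compactness}

We prove Lemma \ref{compact} using wave packets, as in \cite{CF}. Identify $\H$
with $\R^n$. For $r=(x,\xi)$ and $h>0$ put
$$(W_{r,h}f)(y)=h^{-n/4}f\bigl((y-x)/\sqrt h\bigr)\,e^{i\xi\cdot(y-x)/h},$$
and let $g_{r,h}$ be the image of the normalized Gaussian under $W_{r,h}$. By
stationary phase, uniformly for $r$ in compact subsets of $T^*\H\setminus0$,
\begin{equation}\label{packet}
B_i^*g_{r,h}=W_{\kappa_i(r),h}\,f_{i,r}+o_{L^2}(1)\qquad(h\to0).
\end{equation}
Here $f_{i,r}\in L^2(\R^n)$ is a Gaussian multiplied by the principal symbol.
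It is continuous in $r$ and vanishes off the essential support of $B_i$. It
does not depend on $h$, because the symbol is homogeneous of degree zero and a
homogeneous phase vanishes at its critical points.

Packets with distinct centres are asymptotically orthogonal. So
$\|B^*g_{r,h}\|\to0$ if and only if
\begin{equation}\label{groups}
\sum_{i:\ \kappa_i(r)=r'}f_{i,r}=0\qquad\text{for every }r' .
\end{equation}
By hypothesis, \eqref{groups} holds for a dense set of $r$. Let $r$ be
arbitrary, and let $r_k\to r$ be a sequence in this set. We may discard the
indices $i$ whose essential support does not contain $r$. Passing to a
subsequence, we may assume that the partition of the remaining indices
according to the value of $\kappa_i(r_k)$ does not depend on $k$. By
continuity, the sum of the $f_{i,r}$ over each part vanishes. The partition at
$r$ is coarser, so \eqref{groups} holds at $r$.

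By \eqref{packet}, it follows that $\|B^*g_{r,h}\|\to0$ uniformly on compact
sets. On such sets we also have the usual bounds
$$|(B^*g_{r,h},g_{r',h})|\ll_k\sum_i
\bigl(1+h^{-1/2}|r'-\kappa_i(r)|\bigr)^{-k}\qquad(k\geq1),$$
the sum being over those $i$ whose essential support contains $r$. The packets
$g_{r,h}$ form a resolution of the identity with respect to
$(2\pi h)^{-n}dr$. Combining the two estimates in Schur's test, we find that
$\|B^*\beta(hD)\|\to0$ for each $\beta\in C_c^\infty(\R^n\setminus0)$. Modulo
smoothing operators, $B^*$ changes the size of a frequency by a bounded factor.
A dyadic decomposition now shows that $B^*$ is a norm limit of compact
operators. \qed

\begin{thebibliography}{99}

\bibitem{Berger} G.~Berger. Hecke operators on noncongruence subgroups.
\emph{C. R. Acad. Sci. Paris S\'er. I Math.} 319 (1994).

\bibitem{BLZZ} R.~Beuzart-Plessis, Y.~Liu, W.~Zhang and X.~Zhu. Isolation of
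the cuspidal spectrum, with applications to the Gan--Gross--Prasad conjecture.
\emph{Ann. of Math.} 194 (2021).

\bibitem{CF} A.~C\'ordoba and C.~Fefferman. Wave packets and Fourier integral
operators. \emph{Comm. Partial Differential Equations} 3 (1978).

\bibitem{FL} T.~Finis and E.~Lapid. On the remainder term of the Weyl law for
congruence subgroups of Chevalley groups. \emph{Duke Math. J.} 170 (2021).

\bibitem{HJ} L.~Hillairet and C.~Judge. Hyperbolic triangles without embedded
eigenvalues. \emph{Ann. of Math.} 187 (2018).

\bibitem{Hormander} L.~H\"ormander. \emph{The analysis of linear partial
differential operators IV}. Springer, 1985.

\bibitem{HM} R.~Howe and C.~Moore. Asymptotic properties of unitary
representations. \emph{J. Funct. Anal.} 32 (1979).

\bibitem{KM} D.~Kleinbock and G.~Margulis. Bounded orbits of nonquasiunipotent
flows on homogeneous spaces. \emph{Amer. Math. Soc. Transl. Ser. 2} 171 (1996).

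\bibitem{LV} E.~Lindenstrauss and A.~Venkatesh. Existence and Weyl's law for
spherical cusp forms. \emph{Geom. Funct. Anal.} 17 (2007).

\bibitem{Luo} W.~Luo. Nonvanishing of $L$-values and the Weyl law.
\emph{Ann. of Math.} 154 (2001).

\bibitem{Margulis} G.~Margulis. \emph{Discrete subgroups of semisimple Lie
groups}. Springer, 1991.

\bibitem{Mennicke} J.~Mennicke. On Ihara's modular group.
\emph{Invent. Math.} 4 (1967).

\bibitem{Moore} C.~Moore. Group extensions of $p$-adic and adelic linear
groups. \emph{Publ. Math. IH\'ES} 35 (1968).

\bibitem{PS} R.~Phillips and P.~Sarnak. On cusp forms for co-finite subgroups
of $\PSL(2,\R)$. \emph{Invent. Math.} 80 (1985).

\bibitem{Sarnak} P.~Sarnak. Spectra of hyperbolic surfaces.
\emph{Bull. Amer. Math. Soc.} 40 (2003).

\bibitem{Serre} J.-P.~Serre. Le probl\`eme des groupes de congruence pour
$\SL_2$. \emph{Ann. of Math.} 92 (1970).

\bibitem{Singerman} D.~Singerman. Finitely maximal Fuchsian groups.
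\emph{J. London Math. Soc.} (2) 6 (1972).

\bibitem{Takeuchi} K.~Takeuchi. Arithmetic triangle groups.
\emph{J. Math. Soc. Japan} 29 (1977).

\bibitem{Thompson} J.~Thompson. Hecke operators and noncongruence subgroups
(including a letter from J.-P.~Serre). In \emph{Group theory (Singapore,
1987)}. de Gruyter, 1989.

\bibitem{Venkov} A.~Venkov. \emph{Spectral theory of automorphic functions and
its applications}. Kluwer, 1990.

\bibitem{Wolpert} S.~Wolpert. Disappearance of cusp forms in special families.
\emph{Ann. of Math.} 139 (1994).

\bibitem{Zelditch} S.~Zelditch. Isospectrality in the FIO category.
\emph{J. Differential Geom.} 35 (1992).

\end{thebibliography}
\end{document}
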